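\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\catC}{\mathscr{C}}
\newcommand{\catD}{\mathscr{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\Sesq}{\mathrm{Sesq}_I(\catC)}
\newcommand{\UH}[1]{\mathrm{UH}(#1)}
\newcommand{\TDA}{\mathrm{A\widetilde{r}}_{2I}(\catC)}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Systems of Sesquilinear Forms]{Systems of sesquilinear forms as
unimodular hermitian forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bayer-Fluckiger, First and Moldovan
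that \emph{systems of sesquilinear forms} over an additive category with a
family of hermitian structures are equivalent to \emph{unimodular
$1$-hermitian forms} over the category of twisted double arrows. Neither
reflexivity nor unimodularity is assumed of the systems. Once one of the two
arrows is transposed, the duality becomes a swap and the functor in the theorem
becomes the diagonal. The equivalence can then be read off from the definition
of a morphism.
\end{abstract}

\maketitle

\section*{Introduction}

Much more is known about unimodular hermitian forms than about forms which are
degenerate or have no symmetry, so it is useful to reduce the latter to the
former. Classical reductions of this kind are found in \cite{Ri,RS}.
Equivalences of categories serving the same purpose were obtained by
Bayer-Fluckiger and Fainsilber \cite{BF} for non-unimodular hermitian forms,
and by Bayer-Fluckiger and Moldovan \cite[Th.~4.1]{BM} for sesquilinear forms
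on reflexive modules. Bayer-Fluckiger, First and Moldovan
\cite[Th.~3.2 and Th.~4.1]{BFM} then treated arbitrary systems of sesquilinear
forms, allowing non-reflexive objects and a different hermitian structure for
each form. A variant for systems of hermitian forms is used in \cite{FiP}, and
a related statement for stable $\infty$-categories is proved in
\cite[\S7.3]{CDH} by means of cartesian fibrations.

In this paper we reprove the theorem of \cite{BFM}, with the same categories
and the same functor $F$. The original proof is elementary, but it has several
steps. It characterizes the hermitian forms on a twisted double arrow by a
computation with double duals, checks that $F$ is a functor, builds a functor
$G$ in the other direction, computes $FG$, and verifies that a certain
isomorphism $\id\to FG$ is natural. This is done for one form, and the case of
systems is sketched by analogy.

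Our simplification is to record a twisted double arrow $f,g\colon M\to N^*$ as
a pair of arrows $N\to M^*$ and $M\to N^*$. The duality then just exchanges $M$
with $N$ and one arrow with the other, and no double dual appears again. A
hermitian form $h$ is subject to a single equation, and this equation exhibits
an isomorphism $u$ onto a diagonal object with $h=u^*u$. The characterization
of hermitian forms, the functor $G$, the computation of $FG$ and the naturality
check are no longer needed, and systems cost no more than single forms. The
proof quotes no earlier result.

Two ingredients are borrowed. The map $u$ is the one that appears in \cite{BFM}
as a component of $\id\to FG$. The idea of passing to strictly self-dual
objects by writing a self-adjoint isomorphism as $u^*u$ goes back at least to
Sergeichuk's work on systems of forms and linear mappings over skew fields
\cite{Se}.

\medskip

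Section~\ref{sec:herm} fixes the terminology. The theorem is stated and proved
in section~\ref{sec:equiv}. Section~\ref{sec:appl}, which is not needed for the
theorem, draws two consequences from the proof.

\section{Hermitian Categories}
\label{sec:herm}

Our terminology is that of \cite{BFM}; see also \cite[Ch.~7]{Sch}.

\subsection{Forms and Systems of Forms}

A \emph{hermitian structure} on an additive category $\catC$ consists of an
additive contravariant functor $*\colon\catC\to\catC$ and a natural
transformation $\omega\colon\id\to **$ such that
$\omega_M^*\omega_{M^*}=\id_{M^*}$ for every object $M$. With such a structure,
$\catC$ is a \emph{hermitian category}, called \emph{reflexive} if $\omega$ is
invertible. A \emph{sesquilinear form} on $M$ is a morphism $s\colon M\to M^*$.
It is \emph{hermitian} if $s=s^*\omega_M$, and a hermitian form is
\emph{unimodular} if it is invertible. An \emph{isometry} $(M,s)\to(M',s')$ is
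an isomorphism $\phi\colon M\to M'$ with $\phi^*s'\phi=s$. The unimodular
hermitian forms and their isometries make up a category $\UH{\catC}$.

From now on, $\catC$ is an additive category with a nonempty family of
hermitian structures $\{*_i,\omega_i\}_{i\in I}$, not necessarily reflexive.
Put
\[
B(M,N)=\prod_{i\in I}\Hom_{\catC}(M,N^{*_i}).
\]
For $f=\{f_i\}\in B(M,N)$ and morphisms $a\colon M'\to M$, $b\colon N'\to N$,
write
\[
b^*fa=\{b^{*_i}f_i\,a\}\in B(M',N'),
\]
omitting $a$ or $b^*$ when it is an identity. A \emph{system of sesquilinear
forms} is a pair $(M,s)$ with $s\in B(M,M)$. An isometry of systems is again an
isomorphism $\phi$ with $\phi^*s'\phi=s$, and the resulting category is denoted
$\Sesq$.

\subsection{Transposition}

The \emph{transpose} of $f\in B(M,N)$ is
\[
f^\tr=\{f_i^{*_i}\omega_{i,N}\}\in B(N,M).
\]
The following standard identities are our only use of the axioms on the
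$\omega_i$.

\begin{lem}\label{lem:transpose}
For $f,a,b$ as above, $f^{\tr\tr}=f$ and $(b^*fa)^\tr=a^*f^\tr b$.
\end{lem}

\begin{proof}
Fix $i\in I$ and drop it from the notation. By naturality of $\omega$,
\[
f^{\tr\tr}=\omega_N^*f^{**}\omega_M=\omega_N^*\omega_{N^*}f=f,
\qquad
(b^*fa)^\tr=a^*f^*b^{**}\omega_{N'}=a^*f^*\omega_N b.\qedhere
\]
\end{proof}

\section{An Equivalence of Categories}
\label{sec:equiv}

\subsection{Twisted Double Arrows}
\label{subsec:arrows}

The category $\TDA$ of \emph{twisted double $I$-arrows} is defined in
\cite[\S4]{BFM} as follows. An object is a quadruple $(M,N,f,g)$ with
$f,g\in B(M,N)$. A morphism $(M,N,f,g)\to(M',N',f',g')$ is a pair
$(\phi,\psi^\op)$, with $\phi\colon M\to M'$ and $\psi\colon N'\to N$, such that
$f'\phi=\psi^*f$ and $g'\phi=\psi^*g$. Composition and duality are given by
\begin{gather*}
(\phi,\psi^\op)(\phi',\psi'^{\,\op})=(\phi\phi',(\psi'\psi)^\op),\\
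(M,N,f,g)^*=(N,M,g^\tr,f^\tr),\qquad (\phi,\psi^\op)^*=(\psi,\phi^\op),
\end{gather*}
and $\omega$ is the identity.\footnote{The formula for the dual in the arXiv
version of \cite[\S4]{BFM} has $\omega_{i,M}$ in its last entry. This is a
misprint for $\omega_{i,N}$; compare \cite[\S3.1]{BFM}.}

We relabel the objects by transposing the first arrow. By
Lemma~\ref{lem:transpose}, each object can be written uniquely as
\[
[M,N,p,g]:=(M,N,p^\tr,g),\qquad p\in B(N,M),\quad g\in B(M,N).
\]
Transposing the equation $f'\phi=\psi^*f$ shows that $(\phi,\psi^\op)$ is a
morphism $[M,N,p,g]\to[M',N',p',g']$ if and only if
\begin{equation}\label{eq:mor}
\phi^*p'=p\psi\qquad\text{and}\qquad g'\phi=\psi^*g.
\end{equation}
The duality becomes
\begin{equation}\label{eq:dual}
[M,N,p,g]^*=[N,M,g,p].
\end{equation}

In this notation it is visible that $\TDA$ is a reflexive hermitian category.
The equations \eqref{eq:mor} are additive in $(\phi,\psi)$, and direct sums are
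formed entry by entry. Passing to duals exchanges the two equations, so $*$ is
a contravariant functor, and $**=\id$ by \eqref{eq:dual}. Note also that a
morphism $(\phi,\psi^\op)$ is invertible if and only if $\phi$ and $\psi$ are,
since \eqref{eq:mor} then rearranges to $(\phi^{-1})^*p=p'\psi^{-1}$ and
$g\phi^{-1}=(\psi^{-1})^*g'$.

\subsection{The Equivalence}

The next theorem is \cite[Th.~4.1]{BFM}. When $I$ has one element, it is
\cite[Th.~3.2]{BFM}.

\begin{thm}\label{thm:main}
The formulas
\begin{align*}
F(M,\{s_i\})&=\bigl((M,M,\{s_i^{*_i}\omega_{i,M}\},\{s_i\}),\,(\id_M,\id_M^\op)\bigr),\\
F(\phi)&=(\phi,(\phi^{-1})^\op)
\end{align*}
define an equivalence of categories $F\colon\Sesq\to\UH{\TDA}$.
\end{thm}

\begin{proof}
The object underlying $F(M,s)$ is $[M,M,s,s]$. It equals its dual by
\eqref{eq:dual}, so its identity morphism is a unimodular hermitian form.

An isometry $F(M,s)\to F(M',s')$ is an invertible morphism $u=(\phi,\psi^\op)$
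with $u^*u=\id$. Since $u^*u=(\psi\phi,(\psi\phi)^\op)$, it is the same as a
pair $(\phi,(\phi^{-1})^\op)$ satisfying \eqref{eq:mor}. For such a pair, each
of the two equations in \eqref{eq:mor} says that $\phi^*s'\phi=s$. Hence $F$,
which clearly respects composition, is well defined and fully faithful.

Now let $h$ be a unimodular hermitian form on $Z=[M,N,p,g]$. Since $h=h^*$ and
$h$ is invertible, $h=(\alpha,\alpha^\op)$ for an isomorphism
$\alpha\colon M\to N$. For $h\colon Z\to Z^*$, both equations in \eqref{eq:mor}
read $p\alpha=\alpha^*g$. Call this common value $s$. The equations $s=p\alpha$
and $s=\alpha^*g$ are exactly \eqref{eq:mor} for
\[
u=(\id_M,\alpha^\op)\colon Z\longrightarrow[M,M,s,s].
\]
This morphism is invertible and $u^*u=(\alpha,\alpha^\op)=h$, so it is an
isometry $(Z,h)\to F(M,s)$. Thus $F$ is essentially surjective.
\end{proof}

\begin{remark}
The system $(M,s)$ and the isometry $u$ are given by formulas, so no choices
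are needed to invert $F$. The resulting quasi-inverse sends $(Z,h)$ to
$(M,\alpha^*g)$ and is the functor $G$ of \cite{BFM}.
\end{remark}

\section{Applications}
\label{sec:appl}

\subsection{Hyperbolic Systems}

Since $[M,M,s,s]\oplus[M',M',s',s']$ is the diagonal object attached to
$(M\oplus M',s\oplus s')$, the functor $F$ respects orthogonal sums. Following
\cite{BFM}, call a system \emph{hyperbolic} if its image under $F$ is isometric
to $(Z\oplus Z^*,\mathbb{H}_Z)$ for some object $Z$, where
$\mathbb{H}_Z\colon Z\oplus Z^*\to Z^*\oplus Z$ exchanges the summands. We
recover the description of such systems given in \cite[Pr.~4.2]{BFM}.

\begin{cor}
A system is hyperbolic if and only if it is isometric to
$(M\oplus N,\mat{0}{p}{g}{0})$ for some $M,N\in\catC$, $p\in B(N,M)$ and
$g\in B(M,N)$.
\end{cor}

\begin{proof}
Let $Z=[M,N,p,g]$, and let $\tau\colon M\oplus N\to N\oplus M$ exchange the
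summands. Then
\[
Z\oplus Z^*=[M\oplus N,\,N\oplus M,\,p\oplus g,\,g\oplus p],
\qquad \mathbb{H}_Z=(\tau,\tau^\op).
\]
By the last paragraph of the proof of Theorem~\ref{thm:main}, this form is
isometric to $F(M\oplus N,s)$ with $s=(p\oplus g)\tau=\mat{0}{p}{g}{0}$. The
claim follows because $F$ is fully faithful.
\end{proof}

\subsection{Forms Without an Involution}

The hermitian structures on $\catC$ served only to rewrite $\TDA$ in the form
\eqref{eq:mor}, \eqref{eq:dual}. If these formulas are taken as the definition,
the structures can be discarded.

Let $B\colon\catC^\op\times\catC^\op\to\mathrm{Ab}$ be any biadditive functor,
and write $b^*fa$ for $B(a,b)(f)$. Define \emph{$B$-forms} $(M,s)$, with
$s\in B(M,M)$, and their isometries as in section~\ref{sec:herm}. Let $\catD_B$
be the category of quadruples $[M,N,p,g]$, with morphisms \eqref{eq:mor} and
duality \eqref{eq:dual}.

\begin{cor}
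The category $\catD_B$ is a reflexive hermitian category, and
$(M,s)\mapsto([M,M,s,s],\id)$ is an equivalence from the category of $B$-forms
to $\UH{\catD_B}$.
\end{cor}

\begin{proof}
The last paragraph of subsection~\ref{subsec:arrows} and the proof of
Theorem~\ref{thm:main} use only \eqref{eq:mor}, \eqref{eq:dual} and the fact
that $B$ is a biadditive functor.
\end{proof}

For example, let $\{\sigma_i\}$ be any family of anti-endomorphisms of a ring
$A$. For right $A$-modules $M$ and $N$, let $B(M,N)$ consist of the families of
biadditive maps $s_i\colon N\times M\to A$ with
$s_i(ya,xb)=\sigma_i(a)s_i(y,x)b$. The $B$-forms are then the systems of
sesquilinear forms over $(A,\{\sigma_i\})$. Bilinear forms over rings without
involution were studied by First \cite{FiT,FiG}, and we claim no priority for
working in this generality.

\end{document}
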